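\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\HR}[1]{{\bf H}^{#1}_{\mathbb R}}
\newcommand{\HC}[1]{{\bf H}^{#1}_{\mathbb C}}
\newcommand{\PU}{\mathbf{PU}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\title{Menger limit sets in spheres of least dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $P$ be the compact regular right-angled dodecahedron in $\HR{3}$ or the compact regular right-angled $120$-cell in $\HR{4}$, and let $d=\dim P$. We replace the reflection in each facet of $P$ by a complex reflection of order three in $\HC{d}$. We show that these complex reflections generate a convex cocompact subgroup of $\PU(d,1)$, isomorphic to a graph product of groups of order three. Its limit set is the universal Menger compactum $\mu^2\subset\mathbb S^5$ when $d=3$, and $\mu^3\subset\mathbb S^7$ when $d=4$. These compacta embed in no smaller spheres, and the best previous realizations as limit sets were in $\mathbb S^6$ and $\mathbb S^8$. In each of the two dimensions we obtain infinitely many quasi-isometry classes of examples inside one cocompact arithmetic lattice. The proof gives a criterion for convex cocompactness, valid in every dimension, which involves only the Gram matrix of the mirrors.
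\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Motivation}

The real hyperbolic space $\HR{n}$ and the complex hyperbolic space $\HC{n}$ are rank one symmetric spaces, with ideal boundaries $\mathbb S^{n-1}$ and $\mathbb S^{2n-1}$. A convex cocompact group of isometries of a rank one symmetric space is Gromov hyperbolic, and its limit set is a copy of its Gromov boundary inside the sphere at infinity. A basic problem is to decide which compacta arise in this way, and how small the sphere can be for a given compactum. See the surveys \cite{Kapovich:real,Kapovich:complex} and the recent papers \cite{DLMR1,DLMR2,MaZheng}.

The universal Menger compactum $\mu^k$ is a natural test case, since it has dimension $k$ and contains a copy of every compact metrizable space of dimension $k$. It embeds in $\mathbb S^{2k+1}$. It contains the $k$-skeleton of the $(2k+2)$-simplex, so by the van Kampen--Flores theorem \cite[Theorem 5.1.1]{Matousek} it does not embed in $\mathbb S^{2k}$. Hence, if $\mu^k$ is a limit set in the boundary of a rank one symmetric space $X$, then
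\begin{equation}\label{eq:bound}
\dim_{\mathbb R}X\geq 2k+2.
\end{equation}

For the Menger curve $\mu^1$ this bound is attained, by examples of Bourdon in $\HR{4}$ \cite{Bourdon:1997} and of Granier in $\HC{2}$ \cite{Granier}. Granier's group is generated by six complex reflections of order three attached to a right-angled hexagon. For $k=2,3$ the closest earlier results are the following.
\begin{itemize}
\item Dymara and Osajda \cite{DO} proved that the boundaries of locally finite thick right-angled hyperbolic buildings of dimensions three and four are $\mu^2$ and $\mu^3$.
\item Ma realized $\mu^2$ as the limit set of a convex cocompact group acting on $\HR{10}$; see the introduction of \cite{MaZheng}.
\item Ma and Zheng \cite{MaZheng} realized $\mu^2$ in $\partial\HR{7}$ and $\mu^3$ in $\partial\HR{9}$, each by infinitely many quasi-isometry classes of convex cocompact groups. Both dimensions exceed \eqref{eq:bound} by one. They also proved that their dodecahedral group has no discrete faithful action on $\HR{6}$ \cite[Proposition 5.1]{MaZheng}.
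\end{itemize}
As far as we know, equality in \eqref{eq:bound} has not been attained by a convex cocompact group for any $k\geq2$.

In this paper we attain it for $k=2$ and $k=3$, using complex reflection groups. Discreteness of such groups is usually proved with a fundamental domain, and this becomes hard beyond $\PU(2,1)$. Ma \cite{Ma:tetrahedron} carried it out in $\PU(3,1)$ for the complexification of an infinite volume Coxeter tetrahedron, a group with four generators of order two. Our smallest group in $\PU(4,1)$ has $120$ generators, and we work with an inequality between mirrors in place of a fundamental domain.

\subsection{Main results of the paper}

Let $P_3\subset\HR{3}$ be the compact regular right-angled dodecahedron, and let $P_4\subset\HR{4}$ be the compact regular right-angled $120$-cell. Reflecting $P_d$ in its facets gives a tessellation of $\HR{d}$. We call a convex polytope $Q\subset\HR{d}$ \emph{tiled} if it is a finite union of tiles of this tessellation. The first example is $Q=P_d$. Let $S$ be the set of facets of a tiled polytope $Q$, and put
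$$G_Q=\left\langle \iota_s\ (s\in S)\ \Bigg|\ \begin{array}{l}\iota_s^3=id,\\[3pt] \iota_s\iota_t=\iota_t\iota_s\ \text{ if } s\cap t\neq\emptyset\end{array}\right\rangle .$$
We view $\HR{d}$ as the set of real points of $\HC{d}$. Each facet $s$ spans a complex hyperplane. Let $I_s$ be the complex reflection in this hyperplane with rotation angle $\frac{2\pi}{3}$. Then $\rho_Q(\iota_s)=I_s$ defines a representation $\rho_Q:G_Q\rightarrow\PU(d,1)$. Our main result is

\begin{thm}\label{thm:main}
Let $d\in\{3,4\}$ and let $Q\subset\HR{d}$ be a tiled polytope. Then $\rho_Q$ is discrete, faithful and convex cocompact. Its limit set in $\partial\HC{d}=\mathbb S^{2d-1}$ is homeomorphic to $\mu^{d-1}$.
\end{thm}

\begin{cor}\label{cor:least}
Let $k\in\{2,3\}$.
\begin{enumerate}
\item The least real dimension of a rank one symmetric space admitting a convex cocompact group with limit set $\mu^k$ is $2k+2$. Such a group exists in $\PU(n,1)$ if and only if $n\geq k+1$.
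\item There is a cocompact arithmetic lattice in $\PU(k+1,1)$ containing infinitely many pairwise non-quasi-isometric convex cocompact subgroups with limit set $\mu^k$. They are Zariski dense and have infinite index.
\end{enumerate}
\end{cor}

The abstract groups in (2), and the fact that they are pairwise non-quasi-isometric, are taken from \cite{MaZheng}. The real hyperbolic realizations constructed there are not contained in arithmetic lattices, even virtually.

Theorem \ref{thm:main} follows from a criterion which holds in every dimension.

\begin{thm}\label{thm:criterion}
Let $c>\sqrt{7/3}$. Let $(e_s)_{s\in S}$ be a finite family of vectors in $\mathbb R^{d,1}$ with $\ip{e_s}{e_s}=1$, such that for all $s\neq t$,
$$\ip{e_s}{e_t}=0\qquad\text{or}\qquad \ip{e_s}{e_t}\leq-c .$$
Let
$$G=\left\langle \iota_s\ (s\in S)\ \big|\ \iota_s^3=id,\ \ \iota_s\iota_t=\iota_t\iota_s\ \text{ if }\ip{e_s}{e_t}=0\right\rangle,$$
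and let $\rho:G\rightarrow\PU(d,1)$ send $\iota_s$ to the complex reflection with polar vector $e_s$ and rotation angle $\frac{2\pi}3$. Then $\rho$ is discrete, faithful and convex cocompact.
\end{thm}

For the facet normals of a tiled polytope we can take $c$ to be the golden ratio $\varphi=1.618\ldots$, while $\sqrt{7/3}=1.527\ldots$

We also describe the quotient manifolds and their boundaries.

\begin{thm}\label{thm:CR}
Let $d$ and $Q$ be as in Theorem \ref{thm:main}. Let $\Gamma$ be a torsion-free subgroup of finite index in $\rho_Q(G_Q)$, with domain of discontinuity $\Omega\subset\mathbb S^{2d-1}$. Then $\HC{d}/\Gamma$ is Stein and $\Omega$ is $(d-2)$-connected. In particular, $\Omega/\Gamma$ is a closed uniformizable spherical CR manifold of dimension $2d-1$, whose fundamental group is hyperbolic with boundary $\mu^{d-1}$.
\end{thm}

The proof of Theorem \ref{thm:criterion} has three steps.
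\begin{itemize}
\item We first treat three mirrors in a special position, and show that every point of $\HC{d}$ off the middle mirror is farther from one of the outer mirrors than from the middle one, by a definite factor in $\sinh$ of the distance. In \cite{Ma:tetrahedron}, two bisectors with a common center are shown to be disjoint by a computation with the Gram matrix of three points. Our Proposition \ref{prop:three} is a statement of that kind, with mirrors in place of points.
\item A shortest word in $G$ determines a sequence of mirrors, and it carries the usual partial order on the letters of a word in partially commuting variables \cite{CartierFoata}. We choose a \emph{longest} chain in this order. Maximality forces any three consecutive mirrors of the chain to be in the special position of the first step.
\item The distances from a point of the first mirror to the later mirrors of the chain then grow at least linearly. So the orbit map is a quasi-isometric embedding.
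\end{itemize}
No computer calculation is used.

Our results leave two cases open. They concern complex hyperbolic space, so they do not decide whether real hyperbolic space also attains \eqref{eq:bound}. Moreover, compact right-angled polytopes do not exist in $\HR{d}$ for $d\geq5$ \cite{VS}, so our construction of Menger limit sets stops at $k=3$.

\begin{question}
Are $\mu^2$ and $\mu^3$ limit sets of convex cocompact groups acting on $\HR{6}$ and $\HR{8}$? For $k\geq4$, is $\mu^k$ the limit set of a convex cocompact subgroup of $\PU(k+1,1)$?
\end{question}

{\bf Organization of the paper.} Section \ref{sec:background} collects the background and the known results that we use. In Section \ref{sec:gram} we compute the Gram matrices of tiled polytopes and construct the arithmetic lattices. The inequality for three mirrors is proved in Section \ref{sec:three}. In Section \ref{sec:proof} we prove Theorem \ref{thm:criterion}, and deduce Theorem \ref{thm:main} and Corollary \ref{cor:least}. Theorem \ref{thm:CR} is proved in Section \ref{sec:CR}.

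\section{Background}\label{sec:background}

Our reference for complex hyperbolic geometry is \cite{Goldman}.

\subsection{Complex hyperbolic space}

We write $\mathbb C^{d,1}$ for $\mathbb C^{d+1}$ with the Hermitian form
$$\ip{z}{w}=z_1\overline{w}_1+\cdots+z_d\overline{w}_d-z_{d+1}\overline{w}_{d+1},$$
and $\mathbb R^{d,1}$ for its real vectors. A vector $z$ is \emph{negative} if $\ip zz<0$, and is a \emph{unit vector} if $\ip zz=1$. The points of $\HC{d}$ are the complex lines spanned by negative vectors, and we use the same letter for a negative vector and the point it defines. We normalize the metric by
\begin{equation}\label{eq:distance}
\cosh^2\dist(z,w)=\frac{|\ip zw|^2}{\ip zz\ip ww}.
\end{equation}
The sectional curvatures then lie in $[-4,-1]$, and the real negative vectors give a totally geodesic copy of $\HR{d}$ with curvature $-1$. By \eqref{eq:distance}, any two negative vectors satisfy
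\begin{equation}\label{eq:reverse}
|\ip zw|^2\geq\ip zz\ip ww .
\end{equation}
We need a variant of this inequality.

\begin{lemma}\label{lemma:CS}
Let $e$ be a unit vector and let $n$ be a negative vector orthogonal to $e$. Then every negative vector $x$ satisfies
$$|\ip xn|\geq\sqrt{-\ip nn}\;|\ip xe|.$$
\end{lemma}

\begin{proof}
We may assume $\ip nn=-1$. Write $x=\alpha e+\beta n+x'$, with $x'$ orthogonal to $e$ and $n$. The form is positive definite on $n^\perp$, so $0>\ip xx\geq|\alpha|^2-|\beta|^2$. Since $|\alpha|=|\ip xe|$ and $|\beta|=|\ip xn|$, the lemma follows.
\end{proof}

\subsection{Complex reflections}

Put $\omega={\rm e}^{2\pi{\rm i}/3}$. For a unit vector $e$, the complex reflection with \emph{polar vector} $e$ and rotation angle $\frac{2\pi}{3}$ is given by the element $I_e\in\mathbf U(d,1)$ with
\begin{equation}\label{eq:reflection}
I_e^{\pm1}(z)=z+(\omega^{\pm1}-1)\ip ze\,e .
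\end{equation}
It multiplies $e$ by $\omega$ and fixes $e^\perp$ pointwise. Its \emph{mirror} is the complex hyperplane of $\HC{d}$ defined by $e^\perp$. If $\ip xx=-1$, then $|\ip xe|$ is the hyperbolic sine of the distance from $x$ to the mirror. If $e$ and $e'$ are orthogonal, then $I_e$ fixes $e'$ and commutes with $I_{e'}$. So the representation $\rho$ of Theorem \ref{thm:criterion} is well defined, and \eqref{eq:reflection} lifts it to $\mathbf U(d,1)$. We use this lift whenever $\rho(g)$ is applied to a vector.

\subsection{Convex cocompact representations}\label{subsec:cc}

A representation $\rho$ of a finitely generated group $G$ into $\PU(d,1)$ is \emph{convex cocompact} if it has finite kernel, and its image is discrete and acts cocompactly on a nonempty closed convex subset of $\HC{d}$. We use the following standard facts \cite{Bourdon:1995,Bowditch}.
\begin{itemize}
\item $\rho$ is convex cocompact if and only if an orbit map $G\rightarrow\HC{d}$ is a quasi-isometric embedding.
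\item In that case $G$ is hyperbolic, and the limit set $\Lambda$ is homeomorphic to $\partial G$. Moreover, $G$ acts properly and cocompactly on $\HC{d}\cup\Omega$, where $\Omega=\partial\HC{d}-\Lambda$.
\end{itemize}

\subsection{Graph products and buildings}\label{subsec:buildings}

Consider a finite simple graph with vertex set $S$. A \emph{clique} is a set of pairwise adjacent vertices. Let $G$ be the group with a generator $\iota_s$ of order three for each $s\in S$, and a relation $\iota_s\iota_t=\iota_t\iota_s$ for each edge. Each clique $\sigma$ generates a subgroup $G_\sigma\cong\mathbb Z_3^{\sigma}$. By Davis \cite{Davis}, $G$ acts properly and cocompactly on the CAT(0) realization of a right-angled building, and the point stabilizers are conjugates of the groups $G_\sigma$. Hence every finite subgroup of $G$ is conjugate into some $G_\sigma$.

Suppose that the graph is the adjacency graph of the facets of a compact right-angled polytope $Q\subset\HR{d}$. Then the building can be realized as a piecewise hyperbolic complex $\Delta_Q$. It has one copy of $Q$ for each $g\in G$, and the copies indexed by $g$, $g\iota_s$ and $g\iota_s^2$ are glued along the facet $s$. The complex $\Delta_Q$ is locally finite and CAT$(-1)$, and $G$ acts properly on it with quotient $Q$. Since three chambers meet along each facet, it is a thick right-angled hyperbolic building.

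\begin{thm}[Dymara--Osajda \cite{DO}]\label{thm:DO}
The Gromov boundary of a locally finite thick right-angled hyperbolic building of dimension $d\geq2$ is homeomorphic to $\mu^{d-1}$.
\end{thm}

\section{The representations of $G_Q$ into $\PU(d,1)$}\label{sec:gram}

In this section we check that tiled polytopes satisfy the hypothesis of Theorem \ref{thm:criterion}. Let $\varphi=\frac{1+\sqrt5}{2}$, and let $a\mapsto a^*$ be the nontrivial automorphism of $\mathbb Q(\sqrt5)$. Thus $\varphi^2=\varphi+1$ and $\varphi^*=-\varphi^{-1}$.

\subsection{The Gram matrices of $P_3$ and $P_4$}

The following description is classical; see also \cite[Section 3.1]{MaZheng}. Let $V\subset\mathbb S^3$ be the set of $120$ vertices of the regular $600$-cell, placed so that all coordinates lie in $\mathbb Q(\sqrt5)$. For distinct $v,w\in V$ we have
$$2\,v\cdot w\in\{\varphi,\ 1,\ \varphi^{-1},\ 0,\ -\varphi^{-1},\ -1,\ -\varphi,\ -2\},$$
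and the value $\varphi$ occurs exactly when $v$ and $w$ span an edge. The outward unit normals of the facets of $P_4$ are
$$e_v=\big(\sqrt2\,\varphi\,v,\ \varphi^{3/2}\big)\in\mathbb R^{4,1},\qquad v\in V.$$
Their Gram matrix is
\begin{equation}\label{eq:gram}
\ip{e_v}{e_w}=\varphi^2\,(2\,v\cdot w-\varphi)\in\mathbb Z[\varphi].
\end{equation}
This equals $1$ when $v=w$, equals $0$ when $v$ and $w$ span an edge, and is at most $\varphi^2(1-\varphi)=-\varphi$ otherwise.

The dodecahedron $P_3$ is a facet of $P_4$. If $e_v$ is the normal of this facet, we identify $e_v^\perp$ with $\mathbb R^{3,1}$. The outward normals of $P_3$ are then the twelve vectors $e_w$ orthogonal to $e_v$. So the hypothesis of Theorem \ref{thm:criterion} holds for $P_3$ and $P_4$ with $c=\varphi$. Indeed $\varphi^2>\frac52>\frac73$.

\subsection{The Gram matrix of a tiled polytope}

For $d=3,4$, let $M_d\subset\mathbb R^{d,1}$ be the $\mathbb Z[\varphi]$-module spanned by the normals of $P_d$.

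\begin{lemma}\label{lemma:module}
The module $M_d$ is free of rank $d+1$, and the form takes values in $\mathbb Z[\varphi]$ on it. The conjugate form $\ip{\cdot}{\cdot}^*$ is positive definite on $M_d$.
\end{lemma}

\begin{proof}
The values lie in $\mathbb Z[\varphi]$ by \eqref{eq:gram}. Choose $d+1$ normals which form a basis of $\mathbb R^{d,1}$. The coordinates of any other normal in this basis solve a nonsingular linear system with coefficients in $\mathbb Z[\varphi]$, so they lie in $\mathbb Q(\sqrt5)$. Hence $M_d$ has rank $d+1$, and it is free because $\mathbb Z[\varphi]$ is a principal ideal domain. For $x=\sum a_ve_v$ with $a_v\in\mathbb Q(\sqrt5)$, Equation \eqref{eq:gram} gives
$$\ip xx^*=2\varphi^{-2}\Big|\sum a_v^*v^*\Big|^2+\varphi^{-3}\Big(\sum a_v^*\Big)^2\geq0.$$
The conjugate form is also nondegenerate, so it is positive definite.
\end{proof}

\begin{prop}\label{prop:tiled}
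A tiled polytope $Q$ is compact and right-angled. Its outward unit normals $e_s$ lie in $M_d$. For distinct facets $s$ and $t$, we have $\ip{e_s}{e_t}=0$ if $s\cap t\neq\emptyset$, and $\ip{e_s}{e_t}\leq-\varphi$ otherwise.
\end{prop}

\begin{proof}
The real reflections in the facets of $P_d$ preserve $M_d$. So the unit normals of all walls of the tessellation lie in $M_d$, and these include the vectors $e_s$.

Let $a=\ip{e_s}{e_t}$ with $s\neq t$, and suppose $a\neq0$. Since $e_s\neq\pm e_t$, the Cauchy--Schwarz inequality for the conjugate form gives $|a^*|<1$. As $aa^*$ is a nonzero integer, $|a|>1$. If $|a|<\varphi$, then $|aa^*|=1$, so $|a|$ is a unit of $\mathbb Z[\varphi]$ strictly between $1$ and $\varphi$. This is impossible because $\varphi$ is the fundamental unit. So $|a|\geq\varphi$, and the two supporting hyperplanes are disjoint. Each of them meets $Q$, so each lies on the inner side of the other. Therefore $a\leq-\varphi$.

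It follows that $Q$ is right-angled. Finally, by Andreev's theorem on acute-angled polytopes \cite{Andreev}, two facets of $Q$ meet whenever their hyperplanes meet.
\end{proof}

So $G_Q$ and $\rho_Q$ are the group and the representation which Theorem \ref{thm:criterion} attaches to the normals of $Q$.

\subsection{An arithmetic lattice}\label{subsec:lattice}

The ring $\mathbb Z[\varphi,\omega]$ is the ring of integers of the CM field $\mathbb Q(\sqrt5,\sqrt{-3})$. By Lemma \ref{lemma:module}, $M_d+\omega M_d\subset\mathbb C^{d,1}$ is a Hermitian lattice over this ring. It has signature $(d,1)$ at one real place of $\mathbb Q(\sqrt5)$ and is definite at the other. By \cite{BHC}, its unitary group projects to a cocompact arithmetic lattice $\Gamma_d<\PU(d,1)$. By \eqref{eq:reflection}, $I_e^{\pm1}$ preserves $M_d+\omega M_d$ for each unit vector $e\in M_d$. Hence
\begin{equation}\label{eq:arithmetic}
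\rho_Q(G_Q)<\Gamma_d\qquad\text{for every tiled polytope }Q\subset\HR{d}.
\end{equation}
This already shows that the image of $\rho_Q$ is discrete. It does not determine the kernel or the limit set, and for these we need the next two sections.

\section{An inequality for three mirrors}\label{sec:three}

In this section and in Subsections \ref{subsec:words} and \ref{subsec:criterion}, the vectors $e_s$ and the constant $c$ are as in Theorem \ref{thm:criterion}. We write $I_s=I_{e_s}$ and
$$c_{st}=-\ip{e_s}{e_t},\qquad\lambda=\frac{\sqrt{3(c^2-1)}}{2}.$$
The hypothesis $c>\sqrt{7/3}$ says exactly that $\lambda>1$. For $s,t\in S$ there are three possibilities:
\begin{itemize}
\item $s=t$, and then $c_{st}=-1$;
\item $c_{st}=0$, and then we call $s$ and $t$ \emph{adjacent};
\item $c_{st}\geq c$, and then we call $s$ and $t$ \emph{separated}.
\end{itemize}

\begin{prop}\label{prop:three}
Let $r,t\in S$, possibly equal. Let $\sigma\subset S$ be a clique, every element of which is separated from both $r$ and $t$. Let $s\in\sigma$, and let
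$$g=\prod_{u\in\sigma}I_u^{\epsilon_u},\qquad\epsilon_u\in\{1,-1\}.$$
Then every negative vector $x$ satisfies
\begin{equation}\label{eq:three}
\max\big\{|\ip{x}{e_r}|,\ |\ip{x}{ge_t}|\big\}\geq\lambda\,|\ip{x}{e_s}|.
\end{equation}
\end{prop}

\begin{proof}
Put $\omega_u=\omega^{\epsilon_u}$ and
$$\eta=\omega_s,\qquad a=c_{rs},\qquad b=c_{st},\qquad A=\sqrt{a^2-1},\qquad B=\sqrt{b^2-1}.$$
Thus $a,b\geq c$. The vectors $e_u$ with $u\in\sigma$ are orthonormal, so \eqref{eq:reflection} gives
$$ge_t=e_t+\sum_{u\in\sigma}(1-\omega_u)\,c_{tu}\,e_u,\qquad\ip{ge_t}{e_s}=-\eta b.$$
The orthogonal projections of the unit vectors $e_r$ and $ge_t$ to $e_s^\perp$ are therefore
$$p=e_r+ae_s,\qquad q=ge_t+\eta be_s=e_t+be_s+\sum_{u\in\sigma-\{s\}}(1-\omega_u)\,c_{tu}\,e_u .$$
They satisfy $\ip pp=-A^2$, $\ip qq=-B^2$ and
$$\ip qp=-(c_{rt}+ab)-\sum_{u\in\sigma-\{s\}}(1-\omega_u)\,c_{ru}c_{tu}.$$
Since $\re\overline\eta=-\frac12$, we get
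$$\re\big(\overline\eta\ip qp\big)=\frac{c_{rt}+ab}{2}+\sum_{u\in\sigma-\{s\}}\Big(\frac12+\re(\overline\eta\,\omega_u)\Big)c_{ru}c_{tu}.$$
Each $\overline\eta\,\omega_u$ is a cube root of unity, so its real part is at least $-\frac12$. Hence every term of the sum is nonnegative. Also
$$c_{rt}+ab\geq ab-1\geq AB,$$
because $(ab-1)^2-A^2B^2=(a-b)^2$. Therefore
\begin{equation}\label{eq:phase}
\re\big(\overline\eta\ip qp\big)\geq\frac{AB}{2}.
\end{equation}

Now consider the vector
\begin{equation}\label{eq:n}
n=\frac pA-\frac{\overline\eta\,q}{B}=\frac{e_r}{A}-\frac{\overline\eta\,ge_t}{B}+\Big(\frac aA-\frac bB\Big)e_s .
\end{equation}
It is orthogonal to $e_s$, and by \eqref{eq:phase},
$$\ip nn=-2-\frac{2\re\big(\overline\eta\ip qp\big)}{AB}\leq-3.$$
So Lemma \ref{lemma:CS} and \eqref{eq:n} give
\begin{equation}\label{eq:linear}
\sqrt3\,|\ip{x}{e_s}|\leq|\ip xn|\leq\frac{|\ip{x}{e_r}|}{A}+\frac{|\ip{x}{ge_t}|}{B}+\Big|\frac aA-\frac bB\Big|\,|\ip{x}{e_s}|.
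\end{equation}

Suppose that \eqref{eq:three} fails. Then $\ip{x}{e_s}\neq0$, and there is a number $\nu$ with $1\leq\nu<\lambda$ such that $|\ip{x}{e_r}|$ and $|\ip{x}{ge_t}|$ are both at most $\nu|\ip{x}{e_s}|$. For $y>1$ put
$$f_\pm(y)=\frac{\nu\pm y}{\sqrt{y^2-1}},\qquad\text{so that}\qquad f_\pm'(y)=\frac{\mp1-\nu y}{(y^2-1)^{3/2}}<0.$$
Divide \eqref{eq:linear} by $|\ip{x}{e_s}|$. Since $a,b\geq c$, we obtain
\begin{align*}
\sqrt3&\leq\max\big\{f_+(a)+f_-(b),\ f_-(a)+f_+(b)\big\}\\
&\leq f_+(c)+f_-(c)=\frac{2\nu}{\sqrt{c^2-1}}<\frac{2\lambda}{\sqrt{c^2-1}}=\sqrt3,
\end{align*}
a contradiction.
\end{proof}

\begin{remark}
Theorem \ref{thm:criterion} needs some lower bound on $c$ greater than $1$, although we do not claim that $\sqrt{7/3}$ is optimal. If $c_{st}>1$, then on the span of $e_s$ and $e_t$ the map $\overline\omega I_sI_t$ has determinant $1$ and trace $2-3c_{st}^2$. So $I_sI_t$ is loxodromic only when $c_{st}>\sqrt{4/3}$.
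\end{remark}

\section{Convex cocompactness and the limit sets}\label{sec:proof}

\subsection{The mirrors of a shortest word}\label{subsec:words}

Let $|w|$ be the length of $w\in G$ with respect to the generators $\iota_s^{\pm1}$. Fix $w\neq id$ and a shortest expression
$$w=g_1g_2\cdots g_N,\qquad g_j=\iota_{s_j}^{\epsilon_j},\qquad N=|w|.$$
For indices $j,k\in\{1,\ldots,N\}$, write $j\rightarrow k$ if $j<k$ and $s_j$, $s_k$ are separated. A \emph{chain of length $m$} is a sequence $j_0\rightarrow j_1\rightarrow\cdots\rightarrow j_m$. Write $j\prec k$ if there is a chain of positive length from $j$ to $k$. This is a strict partial order.

\begin{lemma}\label{lemma:incomparable}
If $j<k$ and $j\not\prec k$, then $s_j$ and $s_k$ are adjacent. In particular they are distinct.
\end{lemma}

\begin{proof}
They are not separated, so it remains to show that $s_j=s_k$ implies $j\prec k$. By transitivity, we may assume that $s_j$ does not occur between the positions $j$ and $k$. If every $s_l$ with $j<l<k$ were adjacent to $s_j$, we could move $g_j$ next to $g_k$ and shorten the word. So some $s_l$ is separated from $s_j$, and then $j\rightarrow l\rightarrow k$.
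\end{proof}

To the $j$-th letter of the word we attach the unit vector
$$v_j=\rho(g_1\cdots g_{j-1})\,e_{s_j}.$$
If two consecutive letters belong to adjacent elements of $S$, then each fixes the polar vector of the other. So exchanging them changes neither $w$ nor the vector attached to any letter.

\begin{lemma}\label{lemma:interval}
Let $j\prec k$, let $J=\{l: j\prec l\prec k\}$, and let $g_J$ be the product of the $g_l$ with $l\in J$, in increasing order of $l$. Then there is $h\in\mathbf U(d,1)$ such that:
\begin{enumerate}
\item $v_j=\omega^{-\epsilon_j}\,he_{s_j}$;
\item $v_k=h\rho(g_J)e_{s_k}$;
\item $v_l=he_{s_l}$ for every $l$ which is minimal in $J$ with respect to $\prec$.
\end{enumerate}
\end{lemma}

\begin{proof}
The indices $l$ with $j<l<k$ fall into three disjoint sets:
$$E=\{l: j\not\prec l\},\qquad J,\qquad F=\{l: j\prec l,\ l\not\prec k\}.$$
Define $g_E$ and $g_F$ in the same way as $g_J$. Let $l<l'$ be two such indices. If $l\in J\cup F$ and $l'\in E$, then $l\not\prec l'$, since otherwise $j\prec l'$. If $l\in F$ and $l'\in J$, then $l\not\prec l'$, since otherwise $l\prec k$. In both cases $s_l$ and $s_{l'}$ are adjacent, by Lemma \ref{lemma:incomparable}. So the subword $g_{j+1}\cdots g_{k-1}$ can be rearranged into $g_Eg_Jg_F$ by exchanges of the kind described above. These do not change the attached vectors.

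Put $h=\rho(g_1\cdots g_j\,g_E)$. By Lemma \ref{lemma:incomparable}, $\rho(g_E)$ fixes $e_{s_j}$, and this gives (1). By the same lemma $\rho(g_F)$ fixes $e_{s_k}$, and this gives (2). If $l$ is minimal in $J$, then the letters of $g_J$ before $g_l$ fix $e_{s_l}$, and this gives (3).
\end{proof}

Now choose a chain $j_0\rightarrow j_1\rightarrow\cdots\rightarrow j_m$ whose length $m\geq0$ is as large as possible.

\begin{prop}\label{prop:chain}
This chain has the following properties:
\begin{enumerate}
\item\label{item:length} $N\leq d(m+1)$;
\item\label{item:ends} $v_{j_0}=e_{s_{j_0}}$, and $\rho(w)^{-1}v_{j_m}$ equals $e_{s_{j_m}}$ up to a cube root of unity;
\item\label{item:first} if $m\geq1$, then $|\ip{v_{j_1}}{v_{j_0}}|\geq c$;
\item\label{item:three} if $0<i<m$, then every negative vector $x$ satisfies
$$\max\big\{|\ip{x}{v_{j_{i-1}}}|,\ |\ip{x}{v_{j_{i+1}}}|\big\}\geq\lambda\,|\ip{x}{v_{j_i}}|.$$
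\end{enumerate}
\end{prop}

\begin{proof}
Define the height of an index as the greatest length of a chain ending at it. The heights lie in $\{0,\ldots,m\}$, and distinct indices of the same height are incomparable. By Lemma \ref{lemma:incomparable}, their vectors $e_{s_l}$ are orthonormal, so there are at most $d$ indices of each height. This proves (\ref{item:length}).

By maximality, there is no $l$ with $l\prec j_0$ or $j_m\prec l$. By Lemma \ref{lemma:incomparable}, all letters before $g_{j_0}$ fix $e_{s_{j_0}}$, and all letters after $g_{j_m}$ fix $e_{s_{j_m}}$. This proves (\ref{item:ends}).

By maximality again, there is no $l$ with $j_0\prec l\prec j_1$. So Lemma \ref{lemma:interval}, with $J=\emptyset$, gives $|\ip{v_{j_1}}{v_{j_0}}|=|\ip{e_{s_{j_1}}}{e_{s_{j_0}}}|\geq c$. This proves (\ref{item:first}).

For (\ref{item:three}), put $j=j_{i-1}$, $k=j_{i+1}$ and $J=\{l:j\prec l\prec k\}$. Then $j_i\in J$. There is no chain of length three or more from $j$ to $k$, since inserting it would lengthen our chain. This has two consequences.
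\begin{itemize}
\item Every $l\in J$ satisfies $j\rightarrow l\rightarrow k$. So $s_l$ is separated from both $s_j$ and $s_k$.
\item No two elements of $J$ are comparable. So $j_i$ is minimal in $J$, and by Lemma \ref{lemma:incomparable} the $s_l$ with $l\in J$ are distinct and form a clique $\sigma$.
\end{itemize}
Hence Proposition \ref{prop:three} applies with $r=s_j$, $s=s_{j_i}$, $t=s_k$ and $g=\rho(g_J)$. By Lemma \ref{lemma:interval}, the vectors $v_j$, $v_{j_i}$, $v_k$ equal $he_r$, $he_s$, $hge_t$ up to scalars of modulus one. Applying \eqref{eq:three} to $h^{-1}x$ proves (\ref{item:three}).
\end{proof}

\subsection{Proof of Theorem \ref{thm:criterion}}\label{subsec:criterion}

For each $s\in S$ choose $x_s\in e_s^\perp$ with $\ip{x_s}{x_s}=-1$. Fix $o\in\HC{d}$, and put $D=\max_s\dist(o,x_s)$. We claim that every $w\in G$ satisfies
\begin{equation}\label{eq:QI}
\dist(o,\rho(w)o)\geq\Big(\frac{|w|}{d}-2\Big)\log\lambda-2D.
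\end{equation}

This is trivial if $|w|\leq d$. Otherwise take a shortest expression of $w$ and a longest chain, as above. By Proposition \ref{prop:chain}(\ref{item:length}), $m\geq1$. Put $r=s_{j_0}$, $t=s_{j_m}$ and
$$y_i=|\ip{x_r}{v_{j_i}}|,\qquad 0\leq i\leq m.$$
By Proposition \ref{prop:chain}(\ref{item:ends}), $y_0=0$. Let $v'$ be the orthogonal projection of $v_{j_1}$ to $e_r^\perp$. By Proposition \ref{prop:chain}(\ref{item:first}), $\ip{v'}{v'}\leq1-c^2$. So \eqref{eq:reverse} gives
$$y_1=|\ip{x_r}{v'}|\geq\sqrt{c^2-1}>1.$$
Suppose that $0<i<m$ and $y_{i-1}<y_i$. Then $y_{i-1}<\lambda y_i$, so Proposition \ref{prop:chain}(\ref{item:three}) forces $y_{i+1}\geq\lambda y_i>y_i$. By induction, $y_m\geq\lambda^{m-1}$.

By Proposition \ref{prop:chain}(\ref{item:ends}) and Lemma \ref{lemma:CS},
$$y_m=|\ip{\rho(w)^{-1}x_r}{e_t}|\leq|\ip{\rho(w)^{-1}x_r}{x_t}|=\cosh\dist(x_r,\rho(w)x_t).$$
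Hence $\dist(x_r,\rho(w)x_t)\geq(m-1)\log\lambda$. Since $m-1\geq\frac{|w|}{d}-2$, the triangle inequality gives \eqref{eq:QI}.

The orbit map is also Lipschitz, so it is a quasi-isometric embedding. By Subsection \ref{subsec:cc}, $\rho$ is convex cocompact. In particular, its image is discrete and its kernel is finite. The kernel is normal, so by Subsection \ref{subsec:buildings} it lies in $G_\sigma$ for some clique $\sigma$. A nontrivial element of $G_\sigma$ multiplies some $e_s$ by $\omega^{\pm1}$. It also fixes the orthogonal complement of the vectors $e_u$, $u\in\sigma$, which is nonzero because $|\sigma|\leq d$. So it does not act as a scalar, and $\rho$ is faithful. \qed

\subsection{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:least}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:tiled}, Theorem \ref{thm:criterion} applies to the normals of $Q$ with $c=\varphi$. So $\rho_Q$ is discrete, faithful and convex cocompact, and its limit set is homeomorphic to $\partial G_Q$. Since $G_Q$ acts properly and cocompactly on $\Delta_Q$, Theorem \ref{thm:DO} gives $\partial G_Q\cong\partial\Delta_Q\cong\mu^{d-1}$.
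\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:least}]
Put $d=k+1$. The lower bounds in (1) follow from \eqref{eq:bound}, and Theorem \ref{thm:main} attains them in $\HC{d}$. For $n>d$, apply Theorem \ref{thm:criterion} to the same vectors in $\mathbb R^{d,1}\subset\mathbb R^{n,1}$.

For (2), let $Q_{d,n}$ be the chain of $n$ copies of $P_d$ obtained by reflecting successively in a pair of opposite facets. Ma and Zheng show that $Q_{d,n}$ is convex, and that for fixed $d$ the abstract groups $G_{Q_{d,n}}$, $n\geq1$, are pairwise non-quasi-isometric \cite[Theorems 1.1 and 1.2, Lemma 3.1]{MaZheng}. These polytopes are tiled. By Theorem \ref{thm:main} and \eqref{eq:arithmetic}, their groups embed in $\Gamma_d$ as convex cocompact subgroups with limit set $\mu^k$. The index is infinite, since the limit set is not the whole sphere.

It remains to prove Zariski density. Such a subgroup is discrete and nonelementary, so it fixes no point of $\HC{d}\cup\partial\HC{d}$. It preserves no proper totally geodesic submanifold, since otherwise $\mu^k$ would embed in a sphere of dimension at most $2k$. Its real Zariski closure $H$ inherits both properties. By Chen and Greenberg \cite[Section 4]{CG}, a subgroup of $\PU(d,1)$ with these two properties is discrete or dense. The group $H$ is closed and infinite, and it has finitely many components. Hence $H=\PU(d,1)$.
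\end{proof}

\section{The manifolds at infinity}\label{sec:CR}

Let $\Gamma$ and $\Omega$ be as in Theorem \ref{thm:CR}. We identify $G_Q$ with its image, and put
$$X=\HC{d}/\Gamma,\qquad Y=\Omega/\Gamma,\qquad\overline X=X\cup Y.$$
By Subsection \ref{subsec:cc}, $\overline X$ is a compact complex manifold with nonempty strictly pseudoconvex boundary $Y$. By Grauert's theorem \cite{Grauert}, the interior of such a manifold is Stein if it contains no compact analytic subset of positive dimension. See \cite{DK} for this criterion in the setting of convex cocompact groups.

\begin{prop}\label{prop:Stein}
The manifold $X$ is Stein.
\end{prop}

\begin{proof}
Choose $\Gamma'<\Gamma$ which is normal of finite index in $G_Q$, and put $X'=\HC{d}/\Gamma'$. The K\"ahler class of $X'$ lies in $H^2(\Gamma';\mathbb R)$ and is invariant under the finite group $G_Q/\Gamma'$. The group $\Gamma'$ acts freely on the contractible complex $\Delta_Q$, and $\Delta_Q/G_Q=Q$. So
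$$H^2(\Gamma';\mathbb R)^{G_Q/\Gamma'}=H^2(\Delta_Q/\Gamma';\mathbb R)^{G_Q/\Gamma'}=H^2(Q;\mathbb R)=0.$$
Thus the K\"ahler form of $X'$ is exact. By Stokes' theorem, $X'$ contains no compact analytic subset of positive dimension. Since $X'\rightarrow X$ is a finite covering, neither does $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:CR}]
We follow the usual Morse theory argument for Stein domains. Since $Y$ is strictly pseudoconvex, there are a defining function $\tau:\overline X\rightarrow(-\infty,0]$ for $Y$ and a number $\delta>0$ such that $\tau$ is strictly plurisubharmonic on $\{\tau\geq-3\delta\}$. Choose:
\begin{itemize}
\item a smooth convex function $\chi$ which vanishes on $(-\infty,-2\delta]$ and has $\chi'>0$ on $(-2\delta,0]$;
\item a smooth strictly plurisubharmonic function $\psi$ on $X$, which exists by Proposition \ref{prop:Stein};
\item a smooth function $\theta$ with compact support in $X$, equal to $1$ on $\{\tau\leq-\delta\}$.
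\end{itemize}
For small $\varepsilon>0$, the function $f=\chi(\tau)+\varepsilon\theta\psi$ is strictly plurisubharmonic on $\overline X$. It attains its maximum exactly on $Y$, and it has no critical points near $Y$. After a small perturbation in the interior it is a Morse function. The critical points of a strictly plurisubharmonic Morse function have index at most $d$. Using $-f$, we see that up to homotopy $\overline X$ is obtained from $Y$ by attaching cells of dimension at least $d$.

Passing to the universal cover of $\overline X$, the pair $(\HC{d}\cup\Omega,\ \Omega)$ is $(d-1)$-connected. The space $\HC{d}\cup\Omega$ is contractible, so $\Omega$ is $(d-2)$-connected. Since $d\geq3$, it is the universal cover of $Y$. Hence $\pi_1(Y)\cong\Gamma$, which is hyperbolic with boundary $\mu^{d-1}$ by Theorem \ref{thm:main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Andreev} E. M. Andreev, \emph{Intersection of plane boundaries of a polytope with acute angles}, Mat. Zametki \textbf{8} (1970), 521--527.

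\bibitem{BHC} A. Borel and Harish-Chandra, \emph{Arithmetic subgroups of algebraic groups}, Ann. of Math. (2) \textbf{75} (1962), 485--535.

\bibitem{Bourdon:1995} M. Bourdon, \emph{Structure conforme au bord et flot g\'eod\'esique d'un ${\rm CAT}(-1)$-espace}, Enseign. Math. (2) \textbf{41} (1995), 63--102.

\bibitem{Bourdon:1997} M. Bourdon, \emph{Sur la dimension de Hausdorff de l'ensemble limite d'une famille de sous-groupes convexes co-compacts}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{325} (1997), 1097--1100.

\bibitem{Bowditch} B. H. Bowditch, \emph{Geometrical finiteness with variable negative curvature}, Duke Math. J. \textbf{77} (1995), 229--274.

\bibitem{CartierFoata} P. Cartier and D. Foata, \emph{Probl\`emes combinatoires de commutation et r\'earrangements}, Lecture Notes in Math. 85, Springer, 1969.

\bibitem{CG} S. S. Chen and L. Greenberg, \emph{Hyperbolic spaces}, in: Contributions to Analysis, Academic Press, 1974, 49--87.

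\bibitem{Davis} M. W. Davis, \emph{Buildings are ${\rm CAT}(0)$}, in: Geometry and Cohomology in Group Theory, London Math. Soc. Lecture Note Ser. 252, Cambridge Univ. Press, 1998, 108--123.

\bibitem{DK} S. Dey and M. Kapovich, \emph{A note on complex-hyperbolic Kleinian groups}, arXiv:2001.04012.

\bibitem{DLMR1} S. Douba, G.-S. Lee, L. Marquis and L. Ruffoni, \emph{Convex cocompact groups in real hyperbolic spaces with limit set a Pontryagin sphere}, arXiv:2502.09470.

\bibitem{DLMR2} S. Douba, G.-S. Lee, L. Marquis and L. Ruffoni, \emph{Convex cocompact groups with three-dimensional limit sets}, arXiv:2604.00466.

\bibitem{DO} J. Dymara and D. Osajda, \emph{Boundaries of right-angled hyperbolic buildings}, Fund. Math. \textbf{197} (2007), 123--165.

\bibitem{Goldman} W. M. Goldman, \emph{Complex Hyperbolic Geometry}, Oxford Univ. Press, 1999.

\bibitem{Granier} J. Granier, \emph{Groupes discrets en g\'eom\'etrie hyperbolique: aspects effectifs}, Ph.D. thesis, Universit\'e de Fribourg, 2015.

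\bibitem{Grauert} H. Grauert, \emph{\"Uber Modifikationen und exzeptionelle analytische Mengen}, Math. Ann. \textbf{146} (1962), 331--368.

\bibitem{Kapovich:real} M. Kapovich, \emph{Kleinian groups in higher dimensions}, Progr. Math. 265, Birkh\"auser; arXiv:math/0701370.

\bibitem{Kapovich:complex} M. Kapovich, \emph{Lectures on complex hyperbolic Kleinian groups}, arXiv:1911.12806.

\bibitem{Ma:tetrahedron} J. Ma, \emph{Complexification of an infinite volume Coxeter tetrahedron}, arXiv:2306.15707.

\bibitem{MaZheng} J. Ma and F. Zheng, \emph{Infinitely many quasi-isometry classes of high-dimensional Kleinian groups with Menger limit sets}, arXiv:2612.34152.

\bibitem{Matousek} J. Matou\v sek, \emph{Using the Borsuk--Ulam Theorem}, Universitext, Springer, 2003.

\bibitem{VS} E. B. Vinberg and O. V. Shvartsman, \emph{Discrete groups of motions of spaces of constant curvature}, in: Geometry II, Encyclopaedia Math. Sci. 29, Springer, 1993, 139--248.

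\end{thebibliography}

\end{document}
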